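\documentstyle[amstex,aps]{revtex}

\begin{document}
\draft
\title{A Geometric Uniqueness Theorem for the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The derivation of the standard model from plane rotations in $C\!\ell_7$ is freed of its assumptions about the number of dimensions, the fermion multiplet and the right-chiral neutrino. Any compact connected group of rotations is admitted as the gauge group, provided that the fermions are chiral, that fermion parity is not gauged, and that no continuous rotation commuting with the group remains as a global symmetry of the mass terms. For three or more generations, such a group with an Abelian factor and two non-isomorphic asymptotically free simple factors is proved to be $S(U(2)\times U(3))$, acting on $4+6$ dimensions with the observed hypercharges. For spinor multiplets, a sterile neutrino is shown to exist in every non-Abelian model that is anomaly free and asymptotically free. In any dimension, if no charged fermion can have a bare mass, each generation has exactly one sterile neutrino, and it is a pure spinor.
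\end{abstract}

\pacs{PACS number(s): 12.10.Dm, 11.10.Kk, 12.60.-i}

\section{Introduction}

Clifford algebras allow the quantum numbers of quarks and leptons to be read as properties of rotations. Trayling\cite{T} placed one generation in $C\!\ell_7$ and showed that the left- and right-sided rotations which preserve its current and spare the right-chiral neutrino give the standard-model gauge group and hypercharges. The algebra was chosen by counting the known fermions, and the neutrino was exempted by hand. That exemption is named as a deficiency in Ref.~\cite{T}, and it remains a postulate in the sequel with Baylis\cite{TB}.

Later characterizations also begin with a chosen algebra and a chosen structure to be preserved. These include a complex structure and a $4+6$ splitting of ten dimensions\cite{BH}, two aligned pure spinors of $Spin(10)$\cite{Kr}, division algebras\cite{FH}, and exceptional Jordan structures\cite{BS,BBB}. Boyle and Vaibhav\cite{BV} gauge as much symmetry as possible while protecting masslessness, and arrive at the Pati-Salam group. When $SU(3)\times SU(2)$ and its multiplets are given, it is known that a Majorana neutrino mass fixes the hypercharge\cite{BM,Foot}. Within $Spin(10)$, the dependence of hypercharge on the symmetry-breaking representation was studied in Ref.~\cite{LMW}.

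The present paper leaves open the dimension, the embedding of the gauge group and, in the main result, the fermion representation. Neither a complex structure nor a neutral state is assumed. The aim is to show that three general conditions force the sterile neutrino, and that with a qualitative description of the forces they leave the $C\!\ell_7$ model as the only solution.

Section II fixes the notation and collects standard facts about spinors. Section III states the conditions and shows that they force a mass term in every dimension. It then derives the sterile neutrino under each of two independent hypotheses, and proves the uniqueness of the standard model. Section IV treats the coupling constants and the Higgs field.

\section{Algebraic Foundations}

Let $V$ be a Euclidean space of dimension $d$, with complexification $V_C$. The Lie algebra of $Spin(V)$ consists of the bivectors. In a suitable orthonormal basis a bivector is $X=\frac12\sum_j w_je_{2j-1}e_{2j}$, and the $w_j$ will be called its angles. If they are all integers, then
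\begin{equation}
\exp(2\pi X)=(-1)^{\sum_j w_j}. \label{turn}
\end{equation}
An orthogonal complex structure $J$ on a subspace is identified with the bivector having unit angle in each of its complex lines.

A generation is a set of left-chiral fields in a representation $R$ of $Spin(V)$, taken to contain no $Spin(V)$-invariant vector. Right-chiral fields are represented by their conjugates.

\subsection{Higher Dimensions}

In Ref.~\cite{T}, rotations act from the left on $e_4,\dots,e_7$ and from the right on $e_1,e_2,e_4,\dots,e_7$. The two actions are independent, so they rotate an orthogonal sum $V=V'\oplus V''$ of dimension $4+6$. The left-chiral fermions and antifermions form the $(2,1,4)\oplus(1,2,\bar4)$ of $Spin(4)\times Spin(6)$, which is a half-spinor of $Spin(V)$. The same construction in $C\!\ell_{4m+3}$ has $\dim V'=4m$ and $\dim V''=4m+2$.

Here an arbitrary splitting $V=V'\oplus V''$ is fixed, and a rotation is {\em allowed} if it preserves both summands. The choice $V''=0$ allows all rotations.

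Let $G\subset Spin(V)$ be compact and connected. On a maximal torus of $G$ the angles $w_j$ are linear functions, and $\pm w_j$ are the weights of $V$. If $R\not\cong R^*$ under $G$, then
\begin{equation}
d=2n,\qquad n\ \text{is odd},\qquad V\ \text{has no zero weight under}\ G. \label{chiral}
\end{equation}
Indeed, for other $d$ all representations of $Spin(V)$ are self-conjugate. If $n$ is odd and one $w_j$ vanishes identically, the Weyl element reversing the other $n-1$ angles inverts the torus of $G$, so the character of $R$ is real on $G$. In particular, under (\ref{chiral}) every $G$-invariant subspace of $V$ has even dimension.

\subsection{Fock Representation}

Let $A\subset V_C$ be an isotropic subspace of dimension $n$, or equivalently a complex structure on $V$. The spinors may be realized as $\Lambda\bar A$, with $A$ acting by annihilation operators\cite{Ch,CG,WZ}. The spinors annihilated by all of $A$ form the vacuum line, and are called pure. The algebra $u(n)$ preserving $A$ acts on this line by minus half the trace, so the vacuum is fixed precisely by $su(n)$.

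For odd $n$ the half-spinors $S=\Lambda^{\rm even}\bar A$ and $S^*\cong\Lambda^{\rm odd}\bar A$ are dual, and $su(n)$ fixes a nonzero spinor in each. Clifford multiplication gives an equivariant map and an equivariant inclusion
\begin{equation}
V_C\otimes S\to S^*,\qquad S^*\otimes S^*\subset\Lambda^{\rm odd}V_C. \label{mult}
\end{equation}

\subsection{Dynkin Indices}

For a simple factor $H$ of $G$, let $T$ denote the Dynkin index, equal to $1/2$ for the defining representation of $su(k)$ and to the dual Coxeter number $h$ for the adjoint. With $N$ generations, $H$ is called asymptotically free if $11h>2NT(R)$. This is the one-loop criterion without scalars, which could only make it more restrictive.

For $n\ge3$ we have $T(R)=I\tau(R)$, where $I=T(V_C)$ is a positive integer and
\begin{equation}
\tau(R)=\frac1{2n}\sum_\mu|\mu|^2, \label{tau}
\end{equation}
the sum running over the $Spin(V)$ weights of $R$. A highest weight that is not self-conjugate has all its entries at least $1/2$ in modulus, and its Weyl orbit has at least $2^{n-1}$ elements. A chiral $R$ therefore has $\tau(R)\ge2^{n-4}$, with equality for $S$. For $N\ge3$, asymptotic freedom gives
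\begin{equation}
2^{n-4}I\le I\tau(R)<\frac{11h}{6}. \label{AF}
\end{equation}
The adjoint of $H$ lies in that of $Spin(V)$, which has $\tau=2n-2$. Hence $h\le I(2n-2)$, and (\ref{AF}) fails for $n\ge9$. Bounds of this kind are familiar from family unification\cite{WZ}.

\section{Gauge Symmetries}

Let the gauge group $G$ be a compact connected group of allowed rotations, with Lie algebra ${\frak g}$, and let there be $N\ge2$ generations. A {\em mass term} is a $G$-invariant bilinear form on $R$. Symmetric and antisymmetric forms both give bare masses when $N\ge2$. A mass term joins two irreducible constituents exactly when they are conjugate. A state is {\em sterile} if $G$ fixes it.

The group is called {\em admissible} if it satisfies three conditions.
\begin{enumerate}
\item {\em Chirality.} $R\not\cong R^*$ under $G$.
\item {\em Faithfulness.} $-1\notin G$, so a gauge transformation is determined by the rotation it induces on $V$.
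\item {\em Saturation.} Every allowed bivector that commutes with $G$ and preserves all mass terms belongs to ${\frak g}$.
\end{enumerate}
On spinors, $-1$ is fermion parity\cite{WW}. Faithfulness is then necessary for the existence of any gauge-invariant fermionic operator, such as a product of three quarks. Saturation is a weak form of the rule in Ref.~\cite{T} that the rotational symmetries are gauged. It forbids a leftover global rotation commuting with $G$, and it refers to no particular state.

By faithfulness, ${\frak g}$ contains no bivector with integer angles of odd sum. Also, a maximal torus of $Spin(V)$ contains $-1$, so
\begin{equation}
{\rm rank}\,G\le n-1. \label{rank}
\end{equation}

\subsection{Mass Terms}

Assume chirality, and decompose $V'$ and $V''$ into orthogonal irreducible real $G$-modules, to be called blocks. By Schur's lemma, each block either has an irreducible complexification or carries an invariant orthogonal complex structure $J_j$. Call these blocks real and complex respectively. The $J_j$ are allowed bivectors commuting with $G$. Let $\hat G$ be the group generated by $G$ and all $\exp(tJ_j)$. We show that
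\begin{equation}
-1\in\hat G. \label{parity}
\end{equation}

If some complex block has odd complex dimension, Eq.~(\ref{turn}) gives $\exp(2\pi J_j)=-1$. Otherwise (\ref{chiral}) implies that an odd number of real blocks have dimension $2$ modulo $4$. Call these special.

Let $H_1,H_2,\dots$ be the simply connected covers of the simple factors of $G$. The connected center of $G$ acts trivially on a real block. The complexification of a special block is therefore a tensor product of irreducible self-conjugate representations $U_i$ of the $H_i$, exactly one of which has even dimension. Each odd-dimensional $U_i$ has a zero weight, so the center of its group acts trivially. The even-dimensional one has no zero weight, by (\ref{chiral}). Its highest weight is then outside the root lattice, and the center of its group acts by a nontrivial sign character. Assign the special block to that factor.

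Some $H_i$ is assigned an odd number of special blocks. Take a central element acting as $-1$ on one of them. Its lift to the spin group of that block is a volume element up to sign, and this squares to $-1$ in dimension $2$ modulo $4$. The center of $H_i$ thus has an element of order divisible by four. Such a center is either cyclic or $Z_2\times Z_2$, so here it is cyclic.

Let $z\in G$ be the image of a generator. It acts as $-1$ on the special blocks assigned to $H_i$ and as $1$ on the other special blocks. It acts as $\pm1$ on the remaining real blocks, whose dimensions are divisible by four. On each complex block it is a phase, which we cancel with a factor $\exp(tJ_j)$. The resulting element of $\hat G$ induces an involution of $V$ whose $(-1)$-eigenspace has dimension $2$ modulo $4$. Its square is $-1$, which proves (\ref{parity}).

If there were no nonzero mass term, saturation would put every $J_j$ in ${\frak g}$. Then $\hat G=G$, contrary to faithfulness. This gives the first result.

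\medskip
\noindent{\bf (A)} {\em In every dimension and for every multiplet $R$, an admissible group permits a nonzero mass term.}

\subsection{The Right-Chiral Neutrino}

Call the spectrum {\em protected} if no nontrivial irreducible representation $U$ of $G$ occurs in $R$ together with $U^*$. This includes the case $U\cong U^*$. It says that no charged fermion can have a bare mass, and is a strict form of Georgi's survival hypothesis\cite{Ge}. It does not assert that any sterile state exists.

Let $G$ be admissible with a protected spectrum. Every mass term is supported on the space ${\cal N}$ of sterile states, so (A) gives ${\cal N}\ne0$.

Now take $R=S$, and let $U$ be an irreducible constituent of $V_C$. It is nontrivial by (\ref{chiral}), so at least one of $U$ and $U^*$ is absent from $S^*$. For $\nu\in{\cal N}$ the map $v\mapsto v\nu$ from $V_C$ to $S^*$ is equivariant. The isotypic component of $V_C$ of the absent type must therefore annihilate ${\cal N}$.

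Let $A$ be the sum of all isotypic components that annihilate ${\cal N}$. Complex conjugation exchanges the types $U$ and $U^*$, so $A+\bar A=V_C$. Since $v^2\nu=(v\cdot v)\nu$, the space $A$ is isotropic. Its dimension is thus exactly $n$, and ${\cal N}$ is its vacuum line.

Being a sum of isotypic components, $A$ splits along $V'\oplus V''$. Write $\dim V'=2a$ and $\dim V''=2b$. Since $G$ preserves both parts of $A$ and fixes the vacuum,
\begin{equation}
G\subset S(U(a)\times U(b)),\qquad S=\bigoplus_{i+j\ \rm even}\Lambda^i{\Bbb C}^a\otimes\Lambda^j{\Bbb C}^b. \label{fock}
\end{equation}

Conversely, consider the full group in (\ref{fock}), with $a,b\ge1$ and $n=a+b$ odd. The summands are irreducible, with $U(1)$ charge proportional to $i/a-j/b$. If $(i,j)$ and $(i',j')$ are conjugate, this charge and the centers of $SU(a)$ and $SU(b)$ require
\begin{equation}
i+i'=ta,\qquad j+j'=tb,\qquad t\in\{0,1,2\}.
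\end{equation}
For $t=1$ the even number $i+j+i'+j'$ would equal $n$. For $t=2$ the even number $i+j$ would equal $n$. Only the vacuum pairs with anything, so the spectrum is protected and chiral.

The group fixes a spinor and so is faithful. As $a\ne b$, the bivectors commuting with it are spanned by the complex structures of $V'$ and $V''$. The mass of the vacuum is preserved only by their traceless combination, which is gauged. The group is therefore saturated.

\medskip
\noindent{\bf (B)} {\em An admissible group with a protected spectrum has a sterile state. If $R$ is a half-spinor, that state is unique up to scale and pure. For $a,b\ge1$ with $a+b$ odd, $S(U(a)\times U(b))$ is the unique maximal admissible group with a protected half-spinor spectrum, up to conjugation by $O(V')\times O(V'')$.}
\medskip

For $C\!\ell_7$ this is the standard-model group, and for $C\!\ell_{4m+3}$ it is $S(U(2m)\times U(2m+1))$. The pure spinor and the complex structure, which are inputs in Refs.~\cite{BH,Kr}, are consequences here.

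\subsection{Asymptotically Free Models}

Protection can be replaced by asymptotic freedom. Let $R=S$ and $N\ge3$. Let $G$ be admissible, non-Abelian and free of gauge anomalies, with every simple factor asymptotically free. For $n=3$ the cubic anomaly is proportional to $w_1w_2w_3$, which is nonzero by (\ref{chiral}). Hence $n=5$ or $7$.

We first determine the simple factors, using the tabulated indices of small representations\cite{Sl}. Suppose that a factor $H$ has $I\ge2$. For $n=7$, (\ref{AF}) requires $h\ge9$. This leaves $so(k)$ with $11\le k\le14$, which can only have $I=1$. For $n=5$ it requires $h\ge3$. The possibilities in ten dimensions are then the adjoints of $su(3)$ and $so(5)$, and two vectors of $so(5)$. The adjoints have $I=h=3$ and violate (\ref{AF}). In the last case the centralizer is generated by one complex structure on all of $V$. Gauging it violates faithfulness, and omitting it leaves zero weights.

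Thus $I=1$, and $H$ acts on a single irreducible subspace $V_H$, fixing its complement. The real representations with $I=1$ are those of $su(k)$ on ${\Bbb C}^k$, $sp(k)$ on ${\Bbb C}^{2k}$, $so(k)$ on ${\Bbb R}^k$, $spin(7)$ on ${\Bbb R}^8$ and $g_2$ on ${\Bbb R}^7$. The space $V_H$ is $G$-invariant and so has even dimension. The algebra $so(2k)$ contains a rotation of a single plane and violates faithfulness. With (\ref{AF}), there remain
\begin{eqnarray}
n=5:&&\quad su(2),\ su(3),\ su(4),\ su(5),\ sp(2),\ spin(7),\nonumber\\
n=7:&&\quad su(5),\ su(6),\ su(7),\ spin(7).
\end{eqnarray}
If two factors have overlapping spaces $V_H$, these spaces coincide, and each factor lies in the commutant of the other. From the list, this happens only for two copies of $su(2)$ forming $so(4)$, which is unfaithful. So $V$ is an orthogonal sum of the $V_H$ and of planes rotated only by the center ${\frak z}$ of ${\frak g}$. All these blocks may be taken inside $V'$ or $V''$.

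By (A) and (\ref{mult}), there is a nonzero invariant form of odd degree on $V$. If $spin(7)$ occurs, the rest of $V$ consists of one or three planes, and ${\frak z}$ acts trivially on ${\Bbb R}^8$. The group contains an element acting as $-1$ on ${\Bbb R}^8$ alone, so an invariant odd form has odd degree in the planes. A signed sum of an odd number of their angles must then vanish. By (\ref{chiral}) there are three planes, and ${\frak g}\subset spin(7)\oplus su(3)$. The first summand fixes a spinor of ${\Bbb R}^8$, and the second fixes a spinor of ${\Bbb R}^6$ of each chirality. Their product gives a sterile state in $S$.

In all other cases $V=\bigoplus_j{\Bbb C}^{n_j}$. The complex structures $J_j$ can be chosen so that ${\frak z}$ lies in their span. Let $\delta_j$ be the sum of the angles in block $j$. These are coordinates on that span, and by (\ref{chiral}) the $\delta_j$ of a plane does not vanish on ${\frak z}$. We claim that a {\em full relation}
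\begin{equation}
\sum_j\pm\delta_j=0 \label{full}
\end{equation}
holds on ${\frak z}$. After reversing some $J_j$, this says that ${\frak g}\subset su(n)$, so it supplies a sterile state.

Suppose first that every non-Abelian factor is of type $su(n_j)$. Choose a basis of mass terms with definite $J_j$ charges. The center of $SU(n_j)$ restricts each charge to $\epsilon_jn_j$ with $\epsilon_j\in\{0,\pm1\}$. The degree of a form has the parity of its total charge. Each mass term thus imposes a relation
\begin{equation}
\sum_j\epsilon_j\delta_j=0,\qquad\sum_j\epsilon_jn_j\ \text{odd}. \label{rel}
\end{equation}
By saturation, ${\frak z}$ is exactly the common solution space of these relations.

If $X\in{\frak z}$ has integer $\delta_j$, adding elements of the $su(n_j)$ brings its angles in block $j$ to $(\delta_j,0,\dots,0)$. Faithfulness therefore requires
\begin{equation}
\sum_j\delta_j(X)\ \text{even whenever}\ X\in{\frak z}\ \text{has integer}\ \delta_j. \label{even}
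\end{equation}
In particular every block occurs in some relation (\ref{rel}), since otherwise $X=J_j/n_j$ violates (\ref{even}). Assume that no full relation holds, and consider the possible block sizes.

For $(5)$, $(7)$, $(4,1)$, $(6,1)$, $(3,2)$, $(3,1,1)$ and $(5,1,1)$, a relation that is not full involves just one block, of odd size greater than one. Some block then occurs in no relation, a contradiction.

For $(2,2,1)$, both $\delta_1=\pm\delta_3$ and $\delta_2=\pm\delta_3$ must hold. The solution with $\delta_3=1$ violates (\ref{even}).

For $(2,1,1,1)$, label the blocks $0,1,2,3$. The available relations are $\delta_0=\pm\delta_i$ and the triple relations $\delta_1\pm\delta_2\pm\delta_3=0$. Block $0$ must occur, so let $\delta_0=\pm\delta_1$. If there is no triple relation, all four $\delta_j$ agree up to sign, and a full relation holds. Two distinct triple relations would make the angle of a plane vanish. With exactly one, the only further relations possible are $\delta_0=\pm\delta_2$ and $\delta_0=\pm\delta_3$. With or without them there is an integer solution with $\delta_1=1$. For it $\delta_1+\delta_2+\delta_3$ is even and $\delta_0$ is odd, contrary to (\ref{even}).

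There remains $sp(2)$ on ${\Bbb C}^4\oplus{\Bbb C}$. The plane must occur in a relation, since $J_2\notin{\frak g}$. The center of $Sp(2)$ makes the first charge even, so this relation is either full or $\delta_2=\pm\delta_1/2$. In the latter case ${\frak g}$ contains $\frac12J_1\pm J_2$. Adding an element of $sp(2)$ gives the angles $(1,0,1,0,\pm1)$, whose sum is odd. This completes the proof of (\ref{full}).

\medskip
\noindent{\bf (C)} {\em Let $R$ be a half-spinor and $N\ge3$. If $G$ is admissible, non-Abelian and anomaly free, and its simple factors are asymptotically free, then $d=10$ or $14$ and there is a sterile state. For the $4+6$ splitting of $C\!\ell_7$, every such group is contained in $S(U(2)\times U(3))$, up to conjugation by $O(4)\times O(6)$.}

\subsection{The Standard Model}

Now let $R$ be arbitrary and $N\ge3$, with no assumption of protection. Suppose that $G$ is admissible, has an Abelian factor, and has two non-isomorphic asymptotically free simple factors.

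The ranks of these two factors add up to at least $3$, and by (\ref{rank}) to at most $n-2$. Hence $n=5$ or $7$. For $n=7$ one of them has rank at most two, so $h\le4$, and (\ref{AF}) would read $8<22/3$. Thus $n=5$ and
\begin{equation}
{\frak g}=su(2)\oplus{\frak h}\oplus{\Bbb R}X,
\end{equation}
with ${\frak h}$ simple of rank two.

For $su(2)$, (\ref{AF}) gives $2I\le I\tau(R)<11/3$, so $I=1$ and $\tau(R)<11/3$. The vector has $\tau=1$ and the half-spinors have $\tau=2$. Every other nontrivial irreducible representation of $Spin(10)$ has $\tau\ge4$, as the orbit of its highest weight in (\ref{tau}) already shows. The multiplet is therefore one half-spinor, with at most one vector added.

Since $I=1$, the $su(2)$ acts as a complex doublet on a four-dimensional subspace $V_4$ and fixes its complement $V_6$. Both are $G$-invariant. The algebra ${\frak h}$ does not fit in $so(4)$, so it acts only on $V_6$. It is either $su(3)$ on ${\Bbb C}^3$, or $so(5)$ fixing a line. That line would be $G$-invariant, contrary to (\ref{chiral}). Hence ${\frak h}=su(3)$.

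Because $X$ commutes with both simple factors, it has the form
\begin{equation}
X=\beta J_4+\alpha J_6,
\end{equation}
where $J_4$ and $J_6$ are invariant complex structures on $V_4$ and $V_6$. Choose the sign of $J_6$ so that the half-spinor in $R$ is $\Lambda^{\rm even}({\Bbb C}^2\oplus{\Bbb C}^3)$. The charges are then those of table \ref{table1}. Moreover $\alpha\ne0$, since otherwise $\frac12J_4$ and an $su(2)$ generator would combine into the rotation of a single plane.

The bivector $J_6$ is allowed and commutes with $G$. It has three unit angles, so by faithfulness it is not in ${\frak g}$. Saturation then demands a mass term carrying $J_6$ charge. From table \ref{table1}, the $SU(3)\times SU(2)$-invariant pairs with nonzero $J_6$ charge have total charges
\begin{equation}
(J_4,J_6)=(0,-3),\quad(\pm2,-3),\quad(0,3),\quad(\pm1,\tfrac32). \label{pairs}
\end{equation}
The last entry occurs only when the vector is present. Invariance of such a pair under $X$, with $\alpha\ne0$, forces $3\alpha=\pm2\beta$. Reversing $J_4$ if necessary, which merely permutes the rows of the table, we may normalize $X$ to
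\begin{equation}
Y=J_4-\frac23J_6. \label{Y}
\end{equation}
This is the double-sided hypercharge generator of Ref.~\cite{T}. The step from (\ref{pairs}) to (\ref{Y}) is the Majorana-mass argument of Refs.~\cite{BM,Foot}.

\medskip
\noindent{\bf (D)} {\em Let the dimension, the splitting and the multiplet $R$ be arbitrary, with $N\ge3$. Suppose that an admissible $G$ has an Abelian factor and two non-isomorphic asymptotically free simple factors. Then $V=V_4\oplus V_6$ and}
\begin{equation}
G=S(U(2)\times U(3))\cong[SU(3)\times SU(2)\times U(1)]/Z_6 .
\end{equation}
{\em The multiplet is one half-spinor, possibly with one vector-like copy of $V_C$. Its hypercharges are those of table \ref{table1}, and it contains exactly one sterile state.}
\medskip

By (B), this group with $R=S$ is admissible, and it is asymptotically free for $N\le5$. Its only proper nonzero invariant subspaces are $V_4$ and $V_6$, so the two sides of the $C\!\ell_7$ model are recovered. Protection, if imposed, removes the optional vector.

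The hypotheses cannot simply be dropped. Without faithfulness, all of $Spin(4)\times Spin(6)$ is a protected solution with no sterile state. Without saturation, so is the group generated by $su(2)$, $su(3)$ and $J_4+2J_6$. It is faithful because the angles of its torus sum to $8t$, where $t$ is the coefficient of $J_4+2J_6$, and integer angles make $2t$ an integer.

Replacing $su(3)$ by $so(3)$ in that example allows a mass for the triplet of charges $(-1,\frac12)$. The group is then admissible and still has no sterile state, but it is neither protected nor asymptotically free. Admissibility is therefore not the neutrino postulate in disguise. Finally, (D) fails for $N=2$, since $S(U(3)\times U(4))$ in fourteen dimensions then has $11h\ge33>32=2NT(S)$.

\section{Lagrangian Terms}

Let the gauge kinetic term come from the quadratic form
\begin{equation}
c'\sum_{V_4}w_j^2+c''\sum_{V_6}w_j^2
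\end{equation}
on the allowed bivectors of $V_4\oplus V_6$. The standard weak and color generators have angles $(\frac12,-\frac12)$ and $(\frac12,-\frac12,0)$. Those of $Y/2$ are $(\frac12,\frac12)$ on $V_4$ and $(-\frac13,-\frac13,-\frac13)$ on $V_6$. The inverse squared couplings are thus proportional to $c'/2$, $c''/2$ and $c'/2+c''/3$, giving the Pati-Salam relation\cite{PS}
\begin{equation}
\frac1{g^{\prime2}}=\frac1{g^2}+\frac2{3g_s^2}.
\end{equation}
With the common normalization $c'=c''$ used in Ref.~\cite{T}, this yields $g_s=g$, $g'/g=\sqrt{3/5}$ and $\sin^2\theta_w=3/8$. These familiar values now hold for every model covered by (D) with that normalization.

A scalar field in $V_4$ is a color-singlet doublet with $Y=\pm1$, so the four extra dimensions carry the Higgs field. By (\ref{mult}) it has a Yukawa coupling to $S$. This coupling is nondegenerate for every nonzero real $v\in V_4$, since $v^2=|v|^2$.

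For $R=S$, Yukawa couplings cannot take over the role of the mass term in (D). By table \ref{table1}, the only $SU(3)\times SU(2)$-invariant couplings to a scalar in $V$ are
\begin{eqnarray}
&&q\,u^c,\quad q\,d^c,\quad \ell\,\nu^c,\quad \ell\,e^c\quad\text{with a doublet},\nonumber\\
&&q\,q,\quad (u^c,d^c)(\nu^c,e^c)\quad\text{with the triplet},\nonumber\\
&&q\,\ell,\quad (u^c,d^c)(u^c,d^c)\quad\text{with the antitriplet}.
\end{eqnarray}
Each conserves $J_6=-\frac32(B-L)$. So does any invariant potential, which depends only on the lengths of the two components of the scalar. For $R=S$, result (D) therefore survives if saturation is demanded only of bivectors that also preserve all these interactions. The one term that can break $J_6$ is the Majorana mass $\nu^c\nu^c$, which must be present if no such global symmetry is to remain.

\section{Conclusion}

The geometric model of Ref.~\cite{T} obtained the standard model from a chosen dimension, a chosen multiplet and an exempted neutrino. All three follow here from chirality, faithfulness and saturation, once the forces are required to include an Abelian one and two different asymptotically free ones. The sterile neutrino is more general still. It appears in every protected model, and in every asymptotically free spinor model covered by (C). In a protected spinor model of any dimension there is exactly one per generation.

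Saturation is a physical postulate, and only connected groups of rotations have been considered. The existence of at least three generations is an input, although it is this input that selects ten dimensions over fourteen. The equality $c'=c''$ remains an assumption, and nothing here determines the fermion masses.

\begin{table}[tbp]
\caption{Charges of the half-spinor and the vector. The pair $(i,j)$ labels $\Lambda^i{\Bbb C}^2\otimes\Lambda^j{\Bbb C}^3$, on which $J_4=i-1$ and $J_6=j-\frac32$. The electric charge is $T_3+Y/2$.}
\label{table1}
\begin{tabular}{cccccc}
field & $(i,j)$ & $SU(3)\times SU(2)$ & $J_4$ & $J_6$ & $Y$ \\
\tableline
$\nu^c$ & $(0,0)$ & $(1,1)$ & $-1$ & $-3/2$ & $0$ \\
$e^c$ & $(2,0)$ & $(1,1)$ & $1$ & $-3/2$ & $2$ \\
$q$ & $(1,1)$ & $(3,2)$ & $0$ & $-1/2$ & $1/3$ \\
$u^c$ & $(0,2)$ & $(\bar3,1)$ & $-1$ & $1/2$ & $-4/3$ \\
$d^c$ & $(2,2)$ & $(\bar3,1)$ & $1$ & $1/2$ & $2/3$ \\
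$\ell$ & $(1,3)$ & $(1,2)$ & $0$ & $3/2$ & $-1$ \\
\tableline
$V_4$ & & $(1,2)$ & $\pm1$ & $0$ & $\pm1$ \\
$V_6$ & & $(3,1)$ & $0$ & $1$ & $-2/3$ \\
$V_6$ & & $(\bar3,1)$ & $0$ & $-1$ & $2/3$
\end{tabular}
\end{table}

\end{document}
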